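\documentclass[reqno,10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\erfc}{erfc}

\title{An elementary proof of the central limit theorem\\ for the spiked Wigner model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Chung and Lee on the Gaussian fluctuation of the linear spectral statistics of a rank-one spiked Wigner matrix. The proof covers every unit spike, every analytic test function, and noise entries that need not be identically distributed. It uses no result from random matrix theory, not even the unspiked case of the theorem. We expand the characteristic polynomial in disjoint cycles, control the expansion by one Gaussian integral, and show by a variance computation that the spike contributes a linear factor.
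\end{abstract}

\section{Introduction}\label{sec:intro}

A signal that is too weak to move the top eigenvalue of a noisy data matrix can still leave a trace in the rest of the spectrum. The standard model for this phenomenon is
\begin{equation}\label{eq:model}
M=\sqrt{\lambda}\,\bsx\bsx^T+H,
\end{equation}
with a unit vector $\bsx\in\R^N$, an $N\times N$ Wigner matrix $H$, and a signal-to-noise ratio (SNR) $\lambda<1$. In this range one aims at weak detection, that is, at beating a random guess. For Gaussian noise, El Alaoui, Krzakala, and Jordan \cite{EKJ} computed the limiting error of the likelihood ratio test. Chung and Lee \cite{CL} attained the same error with a linear spectral statistic (LSS) $\sum_i f(\mu_i)$ of the eigenvalues $\mu_i$ of $M$, using no information on $\bsx$. Their main theorem is a central limit theorem (CLT) for the LSS, in which the spike shifts the mean and leaves the variance unchanged.

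The proof in \cite{CL} is a comparison that rests on two substantial theorems. The spike is rotated to $N^{-1/2}(1,\dots,1)^T$, for which the CLT is due to Baik and Lee \cite{BL}, and the rotation is controlled by the isotropic local law of Knowles and Yin \cite{KY}. Jung, Chung, and Lee \cite{JCL} instead interpolate between $M$ and $H$, for which the CLT goes back to Bai and Yao \cite{BY}; in rank one, the matrix determinant lemma can serve the same purpose. Each of these routes needs three inputs: a CLT for a reference matrix, an isotropic estimate on the resolvent, and the absence of outlying eigenvalues.

For matrices without a spike there is another method. Bordenave, Chafa\"{\i}, and Garc\'{\i}a-Zelada \cite{BCG} found the limit of the characteristic polynomial of a non-Hermitian i.i.d.\ matrix, and observed that such a limit both excludes outliers and yields a CLT. Fran\c{c}ois and Garc\'{\i}a-Zelada \cite{FG} treated the elliptic Ginibre ensemble using asymptotics of the Hermite kernel, and we adopt their normalization. The work closest to ours is that of Koehler and Leung \cite{KL} on $\alpha$-determinants of unspiked Wigner matrices with i.i.d.\ entries. They expand in cycles, sum exactly over matchings, and obtain a Wick exponential in the limit. For $\lambda=0$ and i.i.d.\ entries, Theorem~\ref{thm:det} below is a case of their theorem up to normalization, and we claim no novelty for that expansion or its limit.

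In this paper, we prove the theorem of Chung and Lee from first principles along this second route. Besides the expansion and a standard count of cycles, only two short steps are needed.
\begin{itemize}
\item The sum over matchings is a Gaussian integral. After a shift of the Gaussian variable, one pointwise inequality gives both its limit and a bound at every order of the expansion (Lemma~\ref{lem:kernel}). No zeros, recurrences, or kernel asymptotics of Hermite polynomials are used.
\item The spike opens one cycle into a path. Paths with one vertex produce the factor $1-\sqrt\lambda z$, and longer paths have variance $O(1/N)$ for every unit vector $\bsx$ (Lemma~\ref{lem:spike}). This replaces both the interpolation and the isotropic law.
\end{itemize}
None of the three inputs above is assumed. The only outside tools are Stirling's formula, Cauchy's formula, the method of moments, and textbook facts on weak convergence.

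Several ingredients have earlier sources. The Gaussian integral for matchings is classical; see Nica and Ortmann \cite{NO} for its combinatorics and its use in asymptotics. The count in Lemma~\ref{lem:gauss} is of the kind used by Aizenman, Lebowitz, and Ruelle \cite{ALR} and in \cite{BCG}. Beck, Lv, and Potechin \cite{BLP} encode an all-ones perturbation by one marked entry of a permutation, as we do for a general spike.

Section~\ref{sec:prelim} fixes the model and Section~\ref{sec:main} states the results. The whole proof of the CLT is in Section~\ref{sec:CLT}, and Section~\ref{sec:conclusion} has closing comments. Appendix~\ref{sec:compute} specializes the CLT to the test statistic of \cite{CL}.

\subsubsection*{Notational remarks}

The constant $C$ may change from line to line and depends only on $\lambda$ and the parameters $w_2,w_4$ below; any further dependence is shown by a subscript. Convergence in distribution is written $\Rightarrow$. We set
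\[
(N)_k=N(N-1)\cdots(N-k+1),\qquad q_k=(N)_k/N^k ,
\]
so that $q_k\to1$ as $N\to\infty$ with $k$ fixed. Throughout, $N\ge2$.

\section{Preliminaries}\label{sec:prelim}

\begin{defn}[Wigner matrix]\label{defn:Wigner}
A Wigner matrix is a real symmetric $N\times N$ matrix $H$ whose entries $H_{ij}$, $i\le j$, are independent and centered, and satisfy the following for constants $w_2\ge0$ and $w_4\ge1$:
\begin{itemize}
\item $N\E H_{ii}^2=w_2$ for all $i$, while $N\E H_{ij}^2=1$ and $N^2\E H_{ij}^4=w_4$ for $i<j$.
\item For each $p$, the moment $\E|\sqrt N H_{ij}|^p$ is bounded uniformly in $N,i,j$.
\end{itemize}
\end{defn}

We read the finite moment assumption of \cite{CL} as uniform, as it is in the results on which \cite{CL} relies. Some uniformity is necessary: if $H_{ii}$ takes each of the values $\pm1$ with probability $1/(2N)$ and is zero otherwise, then $\Tr H$ has a non-Gaussian limit. Remark~\ref{rem:four} shows that much less than Definition~\ref{defn:Wigner} suffices. We do not need the condition of \cite{CL} on third moments.

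\begin{defn}[Spiked Wigner matrix]
A spiked Wigner matrix with SNR $\lambda\ge0$ is a matrix $M$ as in \eqref{eq:model}, where $H$ is a Wigner matrix and $\bsx$ is any unit vector, either deterministic or random and independent of $H$.
\end{defn}

Let $f$ be real analytic on an open interval containing $[-2,2]$, and extend it by zero elsewhere. With $\rho(\dd y)=\frac1{2\pi}\sqrt{4-y^2}\,\dd y$ on $[-2,2]$, the centered LSS and the Chebyshev coefficients of $f$ are
\[
\caL_N(f)=\sum_{i=1}^N f(\mu_i)-N\int f\,\dd\rho,\qquad
\tau_\ell=\tau_\ell(f)=\frac1\pi\int_0^{\pi}f(2\cos t)\cos(\ell t)\,\dd t .
\]
Equivalently, on an annulus around the unit circle,
\begin{equation}\label{eq:Laurent}
f(z+z^{-1})=\tau_0+\sum_{\ell\ge1}\tau_\ell\,(z^\ell+z^{-\ell}).
\end{equation}
In particular, $\tau_\ell$ decays exponentially. Substituting $y=2\cos t$ in $\int f\,\dd\rho$, and $z=\pm1$ in \eqref{eq:Laurent}, we get
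\begin{equation}\label{eq:tau}
\int f\,\dd\rho=\tau_0-\tau_2,\qquad \frac{f(2)+f(-2)}4-\frac{\tau_0}2=\sum_{\ell\ge1}\tau_{2\ell}.
\end{equation}

We will use the following \emph{approximation principle} in a separable Banach space \cite[Theorem 3.2]{Bil}. If $Z_{N,K}\Rightarrow Z^{(K)}$ as $N\to\infty$ for each $K$, if $Z^{(K)}\Rightarrow Z$ as $K\to\infty$, and if $\sup_N\E\|Z_N-Z_{N,K}\|\to0$ as $K\to\infty$, then $Z_N\Rightarrow Z$.

\section{Main Results}\label{sec:main}

The first statement is the general CLT of Chung and Lee \cite[Theorem 7.2]{CL}, with the endpoints $\lambda=0$ and $\lambda=1$ included.

\begin{thm}\label{thm:CLT}
Let $M$ be a spiked Wigner matrix with SNR $\lambda\in[0,1]$, and let $f$ be analytic on an open interval containing $[-2,2]$. Then $\caL_N(f)\Rightarrow\caN(m(f),V(f))$, where
\begin{align*}
m(f)&=\frac{f(2)+f(-2)}4-\frac{\tau_0}2+(w_2-2)\tau_2+(w_4-3)\tau_4+\sum_{\ell\ge1}\lambda^{\ell/2}\tau_\ell,\\
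V(f)&=(w_2-2)\tau_1^2+2(w_4-3)\tau_2^2+2\sum_{\ell\ge1}\ell\tau_\ell^2 .
\end{align*}
\end{thm}

To test $\lambda=0$ against $\lambda=\omega$, Chung and Lee use the statistic $L_\omega=\caL_N(\phi_\omega)$, where
\[
\phi_\omega(y)=-\log(1-\sqrt\omega\,y+\omega)+\sqrt\omega\Big(\frac2{w_2}-1\Big)y+\omega\Big(\frac1{w_4-1}-\frac12\Big)y^2 .
\]
Their results on this test \cite[Theorems 3.1 and 3.2]{CL} are the case $f=\phi_\omega$ of Theorem~\ref{thm:CLT}; see Appendix~\ref{sec:compute}.

\begin{thm}\label{thm:main}
Let $\omega\in(0,1)$, $w_2>0$, and $w_4>1$, and set
\begin{align*}
m_0&=-\frac12\log(1-\omega)+\Big(\frac{w_2-1}{w_4-1}-\frac12\Big)\omega+\frac{w_4-3}4\,\omega^2,\\
\Delta&=-\log(1-\omega)+\Big(\frac2{w_2}-1\Big)\omega+\Big(\frac1{w_4-1}-\frac12\Big)\omega^2 .
\end{align*}
Then $L_\omega\Rightarrow\caN(m_0,2\Delta)$ if $\lambda=0$, and $L_\omega\Rightarrow\caN(m_0+\Delta,2\Delta)$ if $\lambda=\omega$, whatever the spike. For the test that rejects $\lambda=0$ when $L_\omega>m_0+\Delta/2$, the sum of the two error probabilities tends to $\erfc(\sqrt\Delta/4)$.
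\end{thm}

\section{Central Limit Theorems}\label{sec:CLT}

We study the random entire function
\[
F_N(z)=e^{-Nz^2/2}\det\big((1+z^2)I-zM\big).
\]
It is closely tied to the test: when $w_2=2$ and $w_4=3$, the statistic $L_\omega$ is $-\log F_N(\sqrt\omega)$. Let $\xi_1,\xi_2,\dots$ be independent centered Gaussian variables with variances
\[
\sigma_1^2=w_2,\qquad \sigma_2^2=\frac{w_4-1}2,\qquad \sigma_\ell^2=\frac2\ell\quad(\ell\ge3),
\]
and set
\begin{equation}\label{eq:F}
F(z)=\frac{1-\sqrt\lambda\,z}{\sqrt{1-z^2}}\,A(z),\qquad
A(z)=\exp\sum_{\ell\ge1}\Big(\xi_\ell z^\ell-\frac12\sigma_\ell^2z^{2\ell}\Big)=:\sum_{k\ge0}\alpha_kz^k .
\end{equation}
Since $\sum_\ell r^\ell\,\E|\xi_\ell|<\infty$ for $r<1$, the function $A$ is almost surely holomorphic and zero-free in the unit disk. Let $\caA_r$ be the space of continuous functions on $\{|z|\le r\}$ that are holomorphic in the interior, with the supremum norm $\|\cdot\|_r$.

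\begin{thm}\label{thm:det}
For every $\lambda\ge0$ and $r\in(0,1)$, we have $F_N\Rightarrow F$ in $\caA_r$.
\end{thm}

We first deduce the CLT from Theorem~\ref{thm:det}, which is then proved in Section~\ref{sec:det_proof}.

\subsection{Proof of Theorem \ref{thm:CLT}}

Choose $r<1$ so close to $1$ that $f$ extends holomorphically to a neighborhood of the ellipse $\Gamma=\{z+z^{-1}:|z|=r\}$ and its interior. Fix $r'\in(r,1)$. The set $U$ of functions in $\caA_{r'}$ with no zero in $\{|z|\le r\}$ is open, and
\[
\Lambda(h)=-\frac1{2\pi\ii}\oint_{|z|=r}f(z+z^{-1})\,\frac{h'(z)}{h(z)}\,\dd z
\]
is continuous on $U$. Put $\Lambda=0$ outside $U$. Since $\lambda\le1$, we have $F\in U$ almost surely. Theorem~\ref{thm:det} therefore gives $\p(F_N\in U)\to1$ and $\Lambda(F_N)\Rightarrow\Lambda(F)$.

With $y=z+z^{-1}$, we have $F_N(z)=e^{-Nz^2/2}z^N\prod_i(y-\mu_i)$, and hence
\[
\frac{F_N'(z)}{F_N(z)}\,\dd z=N(z^{-1}-z)\,\dd z+\sum_{i=1}^N\frac{\dd y}{y-\mu_i}.
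\]
If $F_N\in U$, then $|\mu_i|<r+r^{-1}$ for all $i$, so every eigenvalue lies inside $\Gamma$. As $y$ traverses $\Gamma$ clockwise, Cauchy's formula together with \eqref{eq:Laurent} and \eqref{eq:tau} gives
\[
\Lambda(F_N)=\sum_i f(\mu_i)-N(\tau_0-\tau_2)=\caL_N(f).
\]
For the limit, \eqref{eq:F} gives $-zF'(z)/F(z)=\sum_{\ell\ge1}\big(\lambda^{\ell/2}z^\ell+(\ell\sigma_\ell^2-1)z^{2\ell}-\ell\xi_\ell z^\ell\big)$. Thus, by \eqref{eq:Laurent},
\begin{equation}\label{eq:limit}
\Lambda(F)=\sum_{\ell\ge1}\Big(\lambda^{\ell/2}\tau_\ell+(\ell\sigma_\ell^2-1)\tau_{2\ell}-\ell\tau_\ell\,\xi_\ell\Big).
\end{equation}
This is a Gaussian variable of variance $\sum_\ell\ell^2\sigma_\ell^2\tau_\ell^2=V(f)$. The numbers $\ell\sigma_\ell^2-1$ are $w_2-1,\,w_4-2,\,1,\,1,\dots$, so its mean is $m(f)$ by \eqref{eq:tau}. \qed

\subsection{Proof of Theorem \ref{thm:det}}\label{sec:det_proof}

We work with graphs on $\{1,\dots,N\}$ and count loops as edges. A \emph{cycle} $c$ of length $|c|=\ell$ is a loop at a vertex $i$ if $\ell=1$, an edge $\{i,j\}$ if $\ell=2$, and an unoriented polygon through distinct vertices $i_1,\dots,i_\ell$ if $\ell\ge3$. Its weight $W(c)$ is, respectively,
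\[
-H_{ii},\qquad \frac1N-H_{ij}^2,\qquad -2H_{i_1i_2}H_{i_2i_3}\cdots H_{i_\ell i_1}.
\]
A \emph{configuration} $G$ is a possibly empty set of vertex-disjoint cycles. It has $|G|$ vertices and weight $W(G)=\prod_{c\in G}W(c)$. A \emph{path} is a sequence $\gamma=(i_1,\dots,i_\ell)$ of $|\gamma|=\ell\ge1$ distinct vertices. Its weight is
\[
X(\gamma)=x_{i_1}H_{i_1i_2}\cdots H_{i_{\ell-1}i_\ell}\,x_{i_\ell},
\]
which means $x_{i_1}^2$ if $\ell=1$. Define
\[
a_k=\sum_{|G|=k}W(G),\qquad p_k=\sum_{|\gamma|+|G|=k}X(\gamma)W(G),
\]
where $\gamma$ and $G$ are vertex-disjoint in the second sum. In particular, $a_0=1$ and $p_0=0$. Finally, with $\E_g$ denoting the average over an auxiliary standard Gaussian variable $g$, let
\[
b_k(z)=\E_g\big[(1+u)^{N-k}e^{-Nu}\big],\qquad u=\frac{\ii zg}{\sqrt N}.
\]

\begin{lem}[Expansion]\label{lem:expansion}
$\displaystyle F_N(z)=\sum_{k=0}^N\big(a_k-\sqrt\lambda\,p_k\big)z^k\,b_k(z)$.
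\end{lem}

\begin{proof}
Expand $\det(yI-M)$ over permutations. With signs included, a fixed point contributes $y-M_{ii}$, and a longer orbit $(i_1\,\cdots\,i_\ell)$ contributes $-M_{i_1i_2}\cdots M_{i_\ell i_1}$. Insert $M_{ij}=H_{ij}+\sqrt\lambda\,x_ix_j$. The determinant is affine in $\sqrt\lambda$, because $\bsx\bsx^T$ has rank one. We may therefore keep only the terms in which at most one entry is taken from the spike. If there is such an entry, list its orbit so that it is the entry $(i_\ell,i_1)$. That orbit then contributes $-\sqrt\lambda\,X(\gamma)$ with $\gamma=(i_1,\dots,i_\ell)$, and each path arises in exactly one way.

In the other orbits, write the factor of a fixed point as $y+W(c)$ and that of a transposition as $-1/N+W(c)$, and add the two orientations of each polygon to get $W(c)$. Multiply out, and let $G$ be the set of cycles for which $W(c)$ is chosen. The $m=N-k$ vertices outside $G$ and $\gamma$ carry an arbitrary matching, with weight $-1/N$ for each pair and $y$ for each unmatched vertex. The sum over these matchings is
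\[
\sum_j\binom m{2j}(2j-1)!!\,\Big(-\frac1N\Big)^jy^{m-2j}=\E_g\Big(y+\frac{\ii g}{\sqrt N}\Big)^m .
\]
Putting $y=z+z^{-1}$ and multiplying by $z^Ne^{-Nz^2/2}$, we obtain the lemma with $e^{-Nz^2/2}\,\E_g(1+z^2+u)^m$ in place of $b_k(z)$. The two are equal by the shift formula $e^{v^2/2}\,\E_gP(g+v)=\E_g[P(g)e^{vg}]$, valid for polynomials $P$ and $v\in\C$, with $v=-\ii z\sqrt N$.
\end{proof}

\begin{lem}[Gaussian integral]\label{lem:kernel}
Let $r<1$. Then $\sqrt{q_k}\,\|b_k\|_r\le C_r(k+1)^{1/4}$ for all $0\le k\le N$. For fixed $k$, we have $b_k(z)\to(1-z^2)^{-1/2}$ in $\caA_r$ as $N\to\infty$.
\end{lem}

\begin{proof}
Let $|z|\le r$, $m=N-k$, and $s=N|1+u|^2=N+2N\re u+|z|^2g^2$. Since $q_k=N!/(m!\,N^k)$,
\begin{equation}\label{eq:pointwise}
q_k\,\big|(1+u)^me^{-Nu}\big|^2=\frac{N!\,e^N}{N^N}\cdot\frac{s^me^{-s}}{m!}\cdot e^{|z|^2g^2}
\le C\sqrt{\frac{N+1}{m+1}}\;e^{r^2g^2}\le C\sqrt{k+1}\;e^{r^2g^2}.
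\end{equation}
Here we used $s^me^{-s}\le m^me^{-m}$, Stirling's estimate $n!\,e^n/n^n\asymp\sqrt{n+1}$ for $n\ge0$, and $N+1\le(k+1)(m+1)$. Taking square roots gives the bound, because $\E_ge^{r^2g^2/2}<\infty$.

For fixed $k$ and $g$, we have $(N-k)\log(1+u)-Nu\to z^2g^2/2$ uniformly on $|z|\le r$. By \eqref{eq:pointwise} and dominated convergence, $b_k(z)\to\E_ge^{z^2g^2/2}=(1-z^2)^{-1/2}$ uniformly there.
\end{proof}

The random coefficients are handled by two observations. First, each of $W(G)$ and $X(\gamma)W(G)$ involves only the entries of $H$ on the edges of its graph, and has mean zero in each of these entries when the others are frozen. This gives the \emph{edge rule}: a product of such weights has mean zero if some edge belongs to exactly one factor.

Second, say that $G$ has \emph{type} $(n_1,n_2,\dots)$ if it has $n_\ell$ cycles of length $\ell$, and let $k=\sum_\ell\ell n_\ell$. Within a given set of $m$ vertices, the number of configurations of this type is $(m)_k/\prod_\ell\ell^{n_\ell}n_\ell!$, divided by $2$ for each polygon. The values of $\E W(c)^2$ for the three kinds of cycle are $w_2/N$, $(w_4-1)/N^2$, and $4/N^\ell$. Summing over these configurations,
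\begin{equation}\label{eq:count}
\sum_G\E W(G)^2=\frac{(m)_k}{N^k}\prod_\ell\frac{\sigma_\ell^{2n_\ell}}{n_\ell!}.
\end{equation}
Let $d_k$ be the sum of the last product over all types with $k$ vertices. Then
\[
\sum_kd_kt^k=\exp\sum_\ell\sigma_\ell^2t^\ell=(1-t)^{-2}e^{(w_2-2)t+(w_4-3)t^2/2}.
\]
The last exponential has absolutely summable Taylor coefficients, so $d_k\le C(k+1)$.

\begin{lem}[Effect of the spike]\label{lem:spike}
For $1\le k\le N$,
\[
\E a_k^2=q_kd_k,\qquad \E(p_k-a_{k-1})^2\le\frac{Ck^3q_k}N,\qquad \E\big(a_k-\sqrt\lambda\,p_k\big)^2\le Ck^3q_k .
\]
\end{lem}

\begin{proof}
By conditioning, we may take $\bsx$ deterministic. Distinct configurations have distinct edge sets, so their weights are orthogonal by the edge rule. The first claim now follows from \eqref{eq:count}.

Let $Q$ be the part of $p_k$ with $|\gamma|\ge2$. Since $\|\bsx\|_2=1$, the part with $|\gamma|=1$ is $a_{k-1}-R$, where
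\[
R=\sum_{|G|=k-1}\nu(G)W(G)
\]
and $\nu(G)\in[0,1]$ is the sum of $x_i^2$ over the vertices of $G$. Among configurations of a given type, $\E W(G)^2$ is constant, and the average of $\nu(G)$ is $(k-1)/N$ by symmetry. Using orthogonality and $\nu^2\le\nu$, we get
\[
\E R^2\le\frac{k-1}N\,q_{k-1}d_{k-1}.
\]

Next, group the terms of $Q$ by the edge set of $\gamma\cup G$. Different groups are orthogonal by the edge rule. Each group has at most $k$ terms, since the edge set and the first vertex of $\gamma$ determine $(\gamma,G)$. Choosing the endpoints of a path first, we also have
\[
\sum_{|\gamma|=\ell}\E X(\gamma)^2=\sum_{i\ne j}x_i^2x_j^2\,\frac{(N-2)_{\ell-2}}{N^{\ell-1}}\le\frac{(N-2)_{\ell-2}}{N^{\ell-1}}\qquad(\ell\ge2).
\]
Thus, by the Cauchy--Schwarz inequality in each group and \eqref{eq:count} with $m=N-\ell$,
\[
\E Q^2\le k\sum_{\ell=2}^k\frac{(N-2)_{\ell-2}}{N^{\ell-1}}\cdot\frac{(N-\ell)_{k-\ell}}{N^{k-\ell}}\,d_{k-\ell}=\frac{k\,q_k}{N-1}\sum_{\ell=2}^kd_{k-\ell}.
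\]
The other two claims follow from $p_k=a_{k-1}-R+Q$, the bound $d_k\le C(k+1)$, and the inequality $q_{k-1}/q_k=N/(N-k+1)\le k$.
\end{proof}

\begin{lem}[Gaussian limit]\label{lem:gauss}
For fixed $K$, we have $(a_0,\dots,a_K)\Rightarrow(\alpha_0,\dots,\alpha_K)$, with $\alpha_k$ as in \eqref{eq:F}.
\end{lem}

\begin{proof}
For formal variables $t=(t_1,t_2,\dots)$, set
\[
\Phi_N(t)=\sum_GW(G)\prod_{c\in G}t_{|c|},\qquad \Phi(t)=\exp\sum_\ell\Big(\xi_\ell t_\ell-\frac12\sigma_\ell^2t_\ell^2\Big).
\]
We claim that, for any $J$ sets of variables $t^{(1)},\dots,t^{(J)}$, coefficient by coefficient,
\begin{equation}\label{eq:moments}
\E\prod_{j=1}^J\Phi_N(t^{(j)})\longrightarrow\exp\sum_\ell\sigma_\ell^2s_\ell=\E\prod_{j=1}^J\Phi(t^{(j)}),
\qquad s_\ell:=\sum_{i<j}t^{(i)}_\ell t^{(j)}_\ell .
\end{equation}
The equality is the formula for the Gaussian moment generating function.

A coefficient on the left is the sum of $\E[W(G_1)\cdots W(G_J)]$ over tuples of configurations of prescribed types. Let $S=\sum_j|G_j|$. Each term is $O(N^{-S/2})$ by the moment assumption. By the edge rule, we may assume that every edge of the union, and hence every vertex, lies in at least two of the $G_j$. If some vertex lies in three, the union has at most $(S-1)/2$ vertices. There are $O(N^{(S-1)/2})$ such tuples, so they are negligible.

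In the remaining tuples, each vertex of the union lies in exactly two cycles, say $c\in G_i$ and $c'\in G_j$. An edge of either cycle at this vertex must also belong to the other. Its second endpoint then lies in the same two cycles, and by connectedness $c=c'$. These tuples are therefore exactly those obtained from one configuration $G$ by assigning each of its cycles to a pair $i<j$. By \eqref{eq:count}, their total contribution to the left side of \eqref{eq:moments} is
\[
\sum_G\E W(G)^2\prod_{c\in G}s_{|c|}=\sum_{(n_1,n_2,\dots)}q_{n_1+2n_2+\cdots}\prod_\ell\frac{(\sigma_\ell^2s_\ell)^{n_\ell}}{n_\ell!}.
\]
Since $q_k\to1$, this proves \eqref{eq:moments}.

Thus all joint moments of the coefficients of $\Phi_N$ converge to those of the coefficients of $\Phi$. Let $Y_\ell$ be the coefficient of the monomial $t_\ell$ in $\Phi_N$. Its counterpart in $\Phi$ is $\xi_\ell$, so the method of moments gives $Y:=(Y_1,\dots,Y_K)\Rightarrow\xi:=(\xi_1,\dots,\xi_K)$. Setting $t_\ell=z^\ell$ shows that $a_k$ and $\alpha_k$ are corresponding finite sums of coefficients of $\Phi_N$ and $\Phi$. For $k\le K$, we have $\alpha_k=P_k(\xi)$ for a polynomial $P_k$. Convergence of moments then gives
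\[
\E(a_k-P_k(Y))^2\to\E(\alpha_k-P_k(\xi))^2=0,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Let $F_{N,K}$ be the sum in Lemma~\ref{lem:expansion} restricted to $k\le K$. The factors $q_k$ in Lemmas~\ref{lem:kernel} and~\ref{lem:spike} cancel, so
\[
\sup_N\E\|F_N-F_{N,K}\|_r\le C_r\sum_{k>K}k^2r^k\longrightarrow0\qquad(K\to\infty).
\]
For fixed $K$, Lemmas~\ref{lem:kernel}--\ref{lem:gauss} give, with $\alpha_{-1}=0$,
\[
F_{N,K}(z)\Rightarrow\frac1{\sqrt{1-z^2}}\sum_{k=0}^K\big(\alpha_k-\sqrt\lambda\,\alpha_{k-1}\big)z^k\qquad\text{in }\caA_r .
\]
The sum is a Taylor polynomial of $(1-\sqrt\lambda\,z)A(z)$, so the right side tends to $F$ in $\caA_r$ almost surely as $K\to\infty$. The approximation principle completes the proof.
\end{proof}

\subsection{Extensions}

The following remarks are not needed for the results of Section~\ref{sec:main}.

\begin{rem}[Four moments suffice]\label{rem:four}
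The second condition of Definition~\ref{defn:Wigner} can be replaced by the uniform integrability of the variables $NH_{ii}^2$ and $N^2H_{ij}^4$, $i<j$. Higher moments were used only in Lemma~\ref{lem:gauss}, where we can truncate as in \cite{BCG}. The weights are built from the variables $\sqrt NH_{ij}$, $i\le j$, and $NH_{ij}^2-1$, $i<j$. Given $\delta>0$, truncate, center, and rescale each of them separately. This gives uniformly bounded centered variables, with the same variances, within distance $\delta$ of the original ones in $L^2$. The proof of Lemma~\ref{lem:gauss} uses no relation between the two variables attached to an edge, so it applies to the modified sums $\hat a_k$. By the edge rule,
\[
\E(a_k-\hat a_k)^2=\sum_{|G|=k}\E\big(W(G)-\hat W(G)\big)^2\le C_k\delta^2,
\]
and the approximation principle gives Lemma~\ref{lem:gauss} for $a_k$.
\end{rem}

\begin{rem}[Complex matrices]
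Let $M=\sqrt\lambda\,\bsx\bsx^*+H$ with $H$ Hermitian, where $\E H_{ij}^2=0$, $N\E|H_{ij}|^2=1$, and $N^2\E|H_{ij}|^4=w_4$ for $i<j$. Use the weights $1/N-|H_{ij}|^2$ for edges and $-2\re(H_{i_1i_2}\cdots H_{i_\ell i_1})$ for polygons, conjugate the first factor of $X(\gamma)$, and read $\E X(\gamma)^2$ as $\E|X(\gamma)|^2$. A polygon now has $\E W(c)^2=2/N^\ell$, so the same proof applies with $\sigma_\ell^2=1/\ell$ for $\ell\ge3$. Formula \eqref{eq:limit} then gives the mean and variance in \cite[Remark 7.3]{CL}.
\end{rem}

\section{Conclusion and Future Works}\label{sec:conclusion}

We derived the CLT for the LSS of a spiked Wigner matrix from one expansion of its determinant. Cycles produce the Gaussian fluctuation, and the spike produces the factor $1-\sqrt\lambda\,z$. The logarithm of this factor is the shift of the mean that makes weak detection possible, and its zero enters the unit disk exactly when $\lambda>1$.

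We have not treated the separate CLT of \cite{CL} for entrywise transformed matrices, a model studied further by Chan and Lee \cite{ChanLee}. There the variances of the entries depend slightly on the spike, so the weights of cycles of length two are no longer centered. It would be interesting to have an equally short proof in that setting.

\appendix

\section{Computation of the test statistic}\label{sec:compute}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $\phi_\omega$ is analytic for $y<\sqrt\omega+1/\sqrt\omega$, so Theorem~\ref{thm:CLT} applies. From \eqref{eq:Laurent} and the factorization $1-\sqrt\omega(z+z^{-1})+\omega=(1-\sqrt\omega\,z)(1-\sqrt\omega\,z^{-1})$, its coefficients are
\[
\tau_1=\frac{2\sqrt\omega}{w_2},\qquad\tau_2=\frac\omega{w_4-1},\qquad\tau_\ell=\frac{\omega^{\ell/2}}\ell\quad(\ell\ge3).
\]
By \eqref{eq:limit}, the limiting mean for $\lambda=0$ is
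\[
(w_2-1)\tau_2+(w_4-2)\tau_4+\sum_{\ell\ge3}\frac{\omega^\ell}{2\ell}=m_0 .
\]
For $\lambda=\omega$, it increases by
\[
\sum_{\ell\ge1}\omega^{\ell/2}\tau_\ell=\frac{2\omega}{w_2}+\frac{\omega^2}{w_4-1}+\sum_{\ell\ge3}\frac{\omega^\ell}\ell=\Delta .
\]
In both cases the variance is $w_2\tau_1^2+2(w_4-1)\tau_2^2+2\sum_{\ell\ge3}\ell\tau_\ell^2=2\Delta$. Each error probability therefore tends to $\p(\sqrt{2\Delta}\,g>\Delta/2)=\frac12\erfc(\sqrt\Delta/4)$, where $g$ is a standard Gaussian variable.
\end{proof}

\end{document}
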